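\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\dif}{{\rm d}}
\newcommand{\Dif}{{\rm D}}
\newcommand{\ee}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\Ker}{\mathcal{Z}}
\newcommand{\Euler}{{\sf E}}
\newcommand{\Ham}{\mathscr{H}}
\newcommand{\Field}{\mathscr{F}}
\newcommand{\Lin}{\mathscr{A}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bV}{{\bf V}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bM}{{\bf M}}
\newcommand{\bq}{{\bf q}}
\newcommand{\bg}{{\bf g}}
\newcommand{\bu}{{\bf u}}
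\newcommand{\bv}{{\bf v}}
\newcommand{\ubU}{\underline{\bf U}}
\newcommand{\ua}{\underline{a}}
\newcommand{\uc}{\underline{c}}
\newcommand{\uk}{\underline{k}}

\begin{document}

\title{Modulated equations and sideband instability in Hamiltonian PDEs,
with a proof by the chain rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A periodic traveling wave can be spectrally stable only if Whitham's modulated
equations are weakly hyperbolic at that wave. This was proved by
Benzoni-Gavage, Noble, and Rodrigues [J. Nonlinear Sci. 2014] for a class of
Hamiltonian PDEs that contains the generalized Korteweg--de Vries equation and
the Euler--Korteweg system. A short proof of their theorem is given here, under
the same assumptions and for characteristic speeds of any multiplicity. It rests
on one application of the chain rule, which tells how the linearization of an
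arbitrary local expression acts on a slowly modulated wave. Applied to the
equation and to its conservation laws, this formula yields the whole matrix of
the modulated equations at once. One linear inversion and Rouch\'e's theorem then
produce unstable eigenfunctions. No spectral projector, dual basis, or Evans
function is involved.
\end{abstract}

\section{Introduction}

Dispersive models such as the Korteweg--de Vries equation, or the
Euler--Korteweg system for capillary fluids, have large families of periodic
traveling waves. Whitham \cite{Whitham} described slow modulations of such waves
by a first order system, obtained by averaging conservation laws, and read a
nonreal characteristic speed as a sign of instability. The main theorem of
Benzoni-Gavage, Noble, and Rodrigues \cite[Theorem~1]{BNR} justifies this
reading. Our purpose is to give it a simpler proof.

\paragraph{Abstract framework}
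The systems considered in \cite{BNR} are
\begin{equation}\label{eq:Ham}
\partial_t\bU=\bJ\,\partial_x\bG[\bU]\,,\qquad
\bG:=\Euler\Ham=\nabla_{\bU}\Ham-\partial_x\big(\nabla_{\bU_x}\Ham\big)\,,
\end{equation}
where $\bU(t,x)\in\R^N$, the constant matrix $\bJ$ is symmetric and invertible,
and $\Ham=\Ham(\bU,\bU_x)$ is smooth. Square brackets indicate a dependence on
$\bU$ and its $x$-derivatives. The impulse and its flux are
$$
Q(\bU):=\tfrac12\,\bU\cdot\bJ^{-1}\bU\,,\qquad
S[\bU]:=\bU\cdot\bG[\bU]+\bU_x\cdot\nabla_{\bU_x}\Ham-\Ham\,.
$$
Since $\partial_x(\bU_x\cdot\nabla_{\bU_x}\Ham-\Ham)=-\bU_x\cdot\bG[\bU]$, every
smooth function $\bU$ satisfies
\begin{equation}\label{eq:impulse}
\bU\cdot\partial_x\bG[\bU]=\partial_xS[\bU]\,.
\end{equation}
The generalized Korteweg--de Vries equation (gKdV) is of this form with $N=1$,
and so is the Euler--Korteweg system, in Eulerian or Lagrangian coordinates, with
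$N=2$.

\paragraph{Earlier proofs}
Near the origin, the spectrum about a periodic wave comes from the splitting of
an eigenvalue of multiplicity $N+2$, which in general carries a Jordan block. The
proofs we know of handle this in one of two ways.

The first is to expand an Evans function up to its order of vanishing, and to
identify the leading determinant with the dispersion relation of the modulated
equations. This is due to Oh and Zumbrun \cite{OZ} and Serre \cite{Serre} for
viscous conservation laws. For Hamiltonian equations see \cite{JZ,BNR13,AR}.

The second relies on Kato's perturbation theory \cite{Kato}. One continues dual
bases of the generalized kernels of the linearized operator and of its adjoint,
expands the reduced matrix to second order in the Floquet exponent, rescales it,
and compares the result with the modulated equations entry by entry. This is the
method of Johnson, Zumbrun, and Bronski \cite{JZB} for (gKdV), and of \cite{BNR}.
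It has since been carried over to lattices \cite{KR} and to other dispersive
models \cite{JP,CMP}.

\paragraph{The present approach}
For a Floquet exponent $\xi$, we attach to every variation $\alpha$ of the wave
parameters an explicit trial function, made of a phase shift of size $1/\xi$ and
of the corresponding variation of the profile. Lemma~\ref{lem:chain} computes the
action on this function of any linearized local expression. A correction of size
$\xi$ puts the residual of the eigenvalue equation in the \emph{unperturbed}
generalized kernel. There the residual is measured by one phase and by the $N+1$
conserved quantities, and the resulting $N+2$ equations are the linearized
modulated equations, up to $\cO(\xi)$. Nothing is continued in $\xi$, no adjoint
generalized eigenfunction is needed, and the Hessian of $\Ham$ is never written
down in the reduction.

The ingredients have well known origins. Our trial function consists of the
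first two terms of the eigenfunction expansion of Noble and Rodrigues
\cite[\S3.2]{NR}, who solve for these terms order by order for a generalized
Kuramoto--Sivashinsky equation; that computation is the closest to ours. The same
terms appear in \cite{BNR} as a normalization of Kato's basis, and the weight
$1/\xi$ is the rescaling used in \cite{JZB,BNR}. Integrating conservation laws
over a period to gain a small factor goes back at least to \cite{OZ,Serre}, and
Lyapunov--Schmidt reduction is a standard tool for sideband instabilities, see
for instance Mielke \cite{Mielke}. What we add is to reduce directly around the
trial function, and to replace all the identifications by a single formula.

The theorem is stated and proved in Section~\ref{s:main}. The functional setting
is checked in Appendix~\ref{s:structure}. We use only textbook facts: the basic
properties of the Fredholm index, Rellich's theorem, and Rouch\'e's theorem.

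\section{Periodic waves and sideband perturbations}\label{s:main}

\subsection{Preliminary material}

\paragraph{Periodic waves}
Traveling waves are written $\bU(k(x-ct))$, with $k>0$ and a profile $\bU$ that
is $1$-periodic in its variable $\theta$. The mean value over a period is denoted
by $\langle\cdot\rangle$. We fix such a wave, and underline all quantities that
refer to it. The first assumption of \cite{BNR} is that nearby waves are
parametrized by their wave number and mean values. We need only the following
part of it.
\begin{itemize}
\item[(H1)] For $a=(k,\bM,P)\in\R^{N+2}$ close to $\ua$, there is a traveling
wave solution to \eqref{eq:Ham} with wave number $k$, speed $c(a)$, and profile
$\bU(\theta;a)$, smooth in $(\theta,a)$, such that $\bU(\cdot;\ua)=\ubU$,
$c(\ua)=\uc$, and
$$\langle\bU\rangle=\bM\,,\qquad\langle Q(\bU)\rangle=P\,.$$
\end{itemize}
In particular $\ubU_\theta\neq0$.\footnote{If $\ubU$ were constant, the
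right-hand side of $P-Q(\bM)=\langle Q(\bU-\bM)\rangle$ would have a zero
differential at $\ua$, whereas the left-hand side does not.}
We split vectors of $\C^{N+2}$ as $\alpha=(\alpha_0,\alpha_*)\in\C\times\C^{N+1}$,
so that $a_0=k$ and $a_*=(\bM,P)$.

A \emph{local expression} is a smooth, possibly vector-valued function
$f[\bU]=f(\bU,\bU_x,\ldots,\partial_x^r\bU)$. Its value along the family of waves
is
$$
f(\theta;a):=f\big(\bU,k\partial_\theta\bU,\ldots,(k\partial_\theta)^r\bU\big)(\theta;a)\,.
$$
We write $\underline f:=f(\cdot;\ua)$, and $\dif f\,\alpha$ for the derivative of
$a\mapsto f(\cdot;a)$ at $\ua$ in the direction $\alpha$, extended linearly to
complex $\alpha$.

\paragraph{Conservation laws}
In the frame of speed $\uc$, Equation \eqref{eq:Ham} becomes
$$
\partial_t\bU=\Field[\bU]:=\partial_x\big(\bJ\bG[\bU]+\uc\,\bU\big)\,.
$$
We gather the conserved densities and their fluxes in
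$$
\bq:=(\bU,Q)\,,\qquad \bg:=(\bJ\bG,S)+\uc\,\bq\,.
$$
By \eqref{eq:impulse}, with $\bq'$ the Jacobian matrix of $\bq$, every smooth
function $\bU$ satisfies
\begin{equation}\label{eq:cl}
\bq'(\bU)\,\Field[\bU]=\partial_x\bg[\bU]\,.
\end{equation}
The profile equation reads
\begin{equation}\label{eq:profile}
\Field(\theta;a)=\omega(a)\,\bU_\theta(\theta;a)\,,\qquad
\omega(a):=k\,(\uc-c(a))\,,
\end{equation}
and we note that $\omega(\ua)=0$.

\paragraph{Modulated equations}
These are the equations
\begin{equation}\label{eq:Whitham}
\partial_Tk+\partial_X(ck)=0\,,\qquad
\partial_T\bM=\bJ\,\partial_X\langle\bG\rangle\,,\qquad
\partial_TP=\partial_X\langle S\rangle\,,
\end{equation}
where $c$, $\bG$, and $S$ are evaluated along the family of waves. Equivalently,
$$
\partial_Ta+\uc\,\partial_Xa=\partial_X\big(\omega(a),\langle\bg(\cdot;a)\rangle\big)\,.
$$
Their characteristic speeds at $\ua$ are thus the numbers $\uc-\mu$, where $\mu$
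is an eigenvalue of the $(N+2)\times(N+2)$ matrix $\bW$ defined by
\begin{equation}\label{eq:W}
\bW\alpha:=\big(\dif\omega\,\alpha,\langle\dif\bg\,\alpha\rangle\big)\,.
\end{equation}

\paragraph{Linearized problem}
The linearization of a local expression $f$ about $\ubU(\uk x)$ maps
$\ee^{\eps x}\bV(\uk x)$ to $\ee^{\eps x}(\Dif_\eps f\,\bV)(\uk x)$, where
$$
\Dif_\eps f:=\sum_{j=0}^r f_j(\theta)\,(\uk\partial_\theta+\eps)^j\,,\qquad\eps\in\C\,,
$$
and $f_j$ is the partial derivative of $f$ with respect to $\partial_x^j\bU$,
evaluated at the wave. We set
$$\Lin_\eps:=\Dif_\eps\Field\,,$$
acting in $L^2=L^2(\R/\Z;\C^N)$. The Bloch operators are the $\Lin_{i\xi}$,
$\xi\in\R$ (in \cite{BNR}, $\Lin_{i\xi}$ is called $\Lin^\nu$, with
$\xi=\uk\nu$). As in \cite{BNR}, the spectrum about the wave is the union of
their spectra, and the wave is \emph{spectrally stable} if this set does not meet
the open right half-plane.

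The functional setting is the following.
\begin{itemize}
\item[(H0)] The operators $\Lin_\eps$ have a common domain $\Dom$, a Banach space
that contains the smooth periodic functions and is continuously embedded in
$L^2$. The coefficients of the polynomial $\eps\mapsto\Lin_\eps$ are bounded from
$\Dom$ to $L^2$, and $\Lin_0:\Dom\to L^2$ is Fredholm of index zero.
\end{itemize}
This is not an additional restriction. The proof in \cite{BNR} is carried out
under a standing structural assumption on $\Ham$, and we show in
Appendix~\ref{s:structure} that this assumption implies (H0). The last assumption
of \cite{BNR} is
\begin{itemize}
\item[(H2)] The generalized kernel $\Ker:=\bigcup_{j\geq1}\ker\Lin_0^j$ has
dimension $N+2$.
\end{itemize}

\paragraph{Trial functions}
For $\eps\neq0$ and $\alpha\in\C^{N+2}$ we define
$$
\Phi_\eps\alpha:=\frac{\alpha_0}{\eps}\,\ubU_\theta+\dif\bU\,\alpha\,.
$$
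The first term reflects the fact that a variation $\alpha_0\ee^{\eps x}$ of the
wave number comes from a phase shift $\alpha_0\ee^{\eps x}/\eps$. From now on,
remainders are uniform for $|\alpha|\leq1$, and are measured in $L^2$ unless
otherwise stated.

\begin{lemma}\label{lem:chain}
For every local expression $f$, as $\eps\to0$,
$$
\Dif_\eps f\;\Phi_\eps\alpha=\frac{\alpha_0}{\eps}\,\partial_\theta\underline f
+\dif f\,\alpha+\cO(\eps)\,.
$$
\end{lemma}

\begin{proof}
By the binomial formula,
$$
(\uk\partial_\theta+\eps)^j\,\Phi_\eps\alpha
=\frac{\alpha_0}{\eps}\,\partial_\theta(\uk\partial_\theta)^j\ubU
+\Big(j\,\alpha_0\,\uk^{j-1}\partial_\theta^j\ubU
+(\uk\partial_\theta)^j\,\dif\bU\,\alpha\Big)+\cO(\eps)\,.
$$
The term in parentheses is $\dif\big(k^j\partial_\theta^j\bU\big)\alpha$. We
multiply by $f_j$, sum over $j$, and use the chain rule in $\theta$ and in $a$.
\end{proof}

\subsection{Characteristic speeds and spectral stability}

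\begin{theorem}\label{thm:main}
Assume {\rm(H0)}, {\rm(H1)}, {\rm(H2)}, and let $s\in\C$ be a characteristic
speed of \eqref{eq:Whitham} at $\ua$, of algebraic multiplicity $m$. Then for all
small real $\xi\neq0$ the operator $\Lin_{i\xi}$ has an eigenvalue
\begin{equation}\label{eq:z}
z(\xi)=i\xi\,(\uc-s)+\cO(|\xi|^{1+1/m})\,.
\end{equation}
In particular, if the wave is spectrally stable then \eqref{eq:Whitham} is weakly
hyperbolic at $\ua$, that is, all its characteristic speeds are real.
\end{theorem}

The last sentence is \cite[Theorem~1]{BNR}.

\begin{proof}
We fix a disk containing the eigenvalues of $\bW$ in its interior. For $\mu$ in
this disk and small $\eps\neq0$ we look for a kernel of
$$L:=\Lin_\eps-\eps\mu\,.$$
All remainders are uniform in $\mu$. We shall use the bounded linear maps on
$L^2$
$$
\ell_0\bV:=\frac{\langle\ubU_\theta\cdot\bV\rangle}{\langle|\ubU_\theta|^2\rangle}\in\C\,,
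\qquad
\ell_*\bV:=\langle\bq'(\ubU)\bV\rangle\in\C^{N+1}\,.
$$
Differentiating $\langle\bq(\cdot;a)\rangle=a_*$ gives
$\ell_*(\dif\bU\,\alpha)=\alpha_*$, while
$\ell_*\ubU_\theta=\langle\partial_\theta\underline{\bq}\rangle=0$.

\medskip\noindent
\emph{Step 1. The residual of the trial function.}
By \eqref{eq:profile} and \eqref{eq:W} we have $\underline{\Field}=0$ and
$\dif\Field\,\alpha=(\bW\alpha)_0\,\ubU_\theta$. Hence Lemma~\ref{lem:chain} with
$f=\Field$ yields
\begin{equation}\label{eq:res0}
L\,\Phi_\eps\alpha=(\bW\alpha-\mu\alpha)_0\,\ubU_\theta+\cO(\eps)\,.
\end{equation}
Since $\underline{\Field}=0$, linearizing \eqref{eq:cl} gives
$\bq'(\ubU)\Lin_\eps=(\uk\partial_\theta+\eps)\Dif_\eps\bg$, an identity between
differential operators with smooth coefficients. Taking mean values, we obtain
\begin{equation}\label{eq:mean}
\ell_*\Lin_\eps\bV=\eps\,\langle\Dif_\eps\bg\,\bV\rangle\,,\qquad
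\mbox{in particular}\quad\ell_*\Lin_0=0\,.
\end{equation}
We now use Lemma~\ref{lem:chain} with $f=\bg$. The singular term has zero mean,
so that $\langle\Dif_\eps\bg\,\Phi_\eps\alpha\rangle=(\bW\alpha)_*+\cO(\eps)$. As
$\ell_*\Phi_\eps\alpha=\alpha_*$, it follows that
\begin{equation}\label{eq:res1}
\eps^{-1}\ell_*L\,\Phi_\eps\alpha=(\bW\alpha-\mu\alpha)_*+\cO(\eps)\,.
\end{equation}

\medskip\noindent
\emph{Step 2. Coordinates on $\Ker$.}
Differentiating \eqref{eq:profile} in $\theta$ and in $a_*$, we find that
$\Lin_0\ubU_\theta=0$, and that $\Lin_0\,\dif\bU\,\alpha\in\C\ubU_\theta$ when
$\alpha_0=0$. All these functions therefore lie in $\Ker$, and $\ell_*$ maps
$\Ker$ onto $\C^{N+1}$. By (H2) the kernel of $\ell_*$ in $\Ker$ is a line,
necessarily $\C\ubU_\theta$. Thus an element of $\Ker$ on which $\ell_0$ and
$\ell_*$ vanish is zero.

\medskip\noindent
\emph{Step 3. Correction of the trial function.}
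Let $\Pi$ be the orthogonal projection of $L^2$ onto $\Ker^\perp$. The operator
$$\Pi\Lin_0:\Dom\cap\Ker^\perp\to\Ker^\perp$$
is Fredholm of index zero, because we have removed $N+2$ dimensions on both sides
of $\Lin_0$. It is one-to-one, because $\Lin_0\bR\in\Ker$ implies $\bR\in\Ker$.
So it is invertible. Since $L-\Lin_0=\cO(\eps)$ as an operator from $\Dom$ to
$L^2$, the operator $\Pi L$ is invertible between the same spaces, with an
inverse that is uniformly bounded and holomorphic in $\mu$. We set
$$
\bV:=\Phi_\eps\alpha+\bR\,,\qquad
\bR:=-(\Pi L)^{-1}\,\Pi L\,\Phi_\eps\alpha\,,
$$
so that $L\bV\in\Ker$. By \eqref{eq:res0} and $\Pi\ubU_\theta=0$, we have
$\bR=\cO(\eps)$ in $\Dom$. Consequently $L\bR=\cO(\eps)$ and, by \eqref{eq:mean},
$\ell_*L\bR=\ell_*(L-\Lin_0)\bR=\cO(\eps^2)$. Together with \eqref{eq:res0} and
\eqref{eq:res1}, this shows that the matrix $\bB(\eps,\mu)$ defined by
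$$
\bB(\eps,\mu)\,\alpha:=\big(\ell_0L\bV,\;\eps^{-1}\ell_*L\bV\big)\,,
$$
which is holomorphic in $\mu$, satisfies
\begin{equation}\label{eq:B}
\bB(\eps,\mu)=\bW-\mu+\cO(\eps)\,.
\end{equation}
If $\bB(\eps,\mu)\alpha=0$ with $|\alpha|=1$, then $L\bV=0$ by Step~2, and
$\bV\neq0$ because $(\eps\,\ell_0\bV,\ell_*\bV)=\alpha+\cO(\eps)$. In other
words, $\eps\mu$ is an eigenvalue of $\Lin_\eps$ whenever
$\det\bB(\eps,\mu)=0$.

\medskip\noindent
\emph{Step 4. Conclusion.}
Let $\mu_0:=\uc-s$. There are constants $\gamma,C>0$ such that, for $\mu$ near
$\mu_0$,
$$
|\det(\bW-\mu)|\geq\gamma\,|\mu-\mu_0|^m\,,\qquad
|\det\bB(\eps,\mu)-\det(\bW-\mu)|\leq C|\eps|\,,
$$
the second inequality coming from \eqref{eq:B}. By Rouch\'e's theorem,
$\det\bB(\eps,\cdot)$ vanishes in the disk of center $\mu_0$ and radius
$(2C|\eps|/\gamma)^{1/m}$. Taking $\eps=i\xi$ gives \eqref{eq:z}. Finally
${\rm Re}\,z(\xi)=\xi\,{\rm Im}\,s+o(\xi)$. If $s$ is not real, this is positive
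for small $\xi$ of the same sign as ${\rm Im}\,s$.
\end{proof}

\begin{remark}
{\rm The Hamiltonian structure served only to provide \eqref{eq:cl}. The same
proof applies to any local equation $\partial_t\bU=\Field[\bU]$ with $p$
conservation laws of the form \eqref{eq:cl}, provided that {\rm(H0)} holds, that
a family of nonconstant waves is parametrized by $(k,\langle\bq\rangle)$, and
that $\dim\Ker=p+1$. The choice $\bq=\bU$ corresponds to the viscous conservation
laws of \cite{OZ,Serre}.}
\end{remark}

\appendix

\section{The structural assumption}\label{s:structure}

The standing assumption of \cite[Appendix~B]{BNR} is that
$$
\bU=(\bv,\bu)\in\R^n\times\R^{N-n}\,,\qquad
\Ham=\mathscr{I}(\bv,\bu)+\mathscr{E}(\bv,\bv_x)\,,
$$
with $\Ham+\uc\,Q$ strongly convex in $\bv_x$ and in $\bu$ along the wave. It
covers (gKdV) and the Euler--Korteweg system. We only use the fact that the
matrices
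$$
\sigma_1:=\nabla^2_{\bv_x}\mathscr{E}\,,\qquad
\sigma_3:=\nabla^2_{\bu}(\mathscr{I}+\uc\,Q)\,,
$$
evaluated along the wave, are invertible.

\begin{lemma}
Under this assumption, {\rm(H0)} holds with
$\Dom=H^3(\R/\Z;\C^n)\times H^1(\R/\Z;\C^{N-n})$.
\end{lemma}

\begin{proof}
The expression $\Field=\bJ\partial_x\Euler(\Ham+\uc\,Q)$ is of order three in
$\bv$ and of order one in $\bu$, so the coefficients of $\eps\mapsto\Lin_\eps$
are bounded from $\Dom$ to $L^2$. Isolating the highest derivatives, we have
$$
\Lin_0\begin{pmatrix}\bv\\ \bu\end{pmatrix}
=\bJ\begin{pmatrix}-\sigma_1&*\\ 0&\sigma_3\end{pmatrix}
\begin{pmatrix}(\uk\partial_\theta+1)^3\bv\\ (\uk\partial_\theta+1)\bu\end{pmatrix}
+K\begin{pmatrix}\bv\\ \bu\end{pmatrix}\,,
$$
where $*$ is a smooth matrix-valued function and $K$ is bounded from
$H^2\times L^2$ to $L^2$. The first term is an isomorphism from $\Dom$ to $L^2$,
as we see from Fourier series and the invertibility of the two matrices. The
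second is compact on $\Dom$ by Rellich's theorem. Hence $\Lin_0$ is Fredholm of
index zero.
\end{proof}

In this setting the eigenfunction $\bV$ built in the proof of
Theorem~\ref{thm:main} is continuous. Therefore $\ee^{i\xi x}\bV(\uk x)$ is a
bounded eigenfunction of the linearized operator on the whole line, and
multiplying it by slowly varying cut-off functions gives a Weyl sequence in
$L^2(\R)$. A nonreal characteristic speed thus yields unstable spectrum for both
bounded and square integrable perturbations.

\begin{thebibliography}{99}

\bibitem{AR}
C.~Audiard and L.~M. Rodrigues.
About plane periodic waves of the nonlinear Schr\"odinger equations.
arXiv:2105.08341.

\bibitem{BNR13}
S.~Benzoni-Gavage, P.~Noble, and L.~M. Rodrigues.
Stability of periodic waves in Hamiltonian PDEs.
\emph{Journ\'ees \'Equations aux d\'eriv\'ees partielles}, Expos\'e II, 2013.
arXiv:1312.1964.

\bibitem{BNR}
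S.~Benzoni-Gavage, P.~Noble, and L.~M. Rodrigues.
Slow modulations of periodic waves in Hamiltonian PDEs, with application to
capillary fluids.
\emph{J. Nonlinear Sci.}, 24:711--768, 2014. arXiv:1303.6467.

\bibitem{CMP}
W.~A. Clarke, R.~Marangell, and W.~R. Perkins.
Rigorous justification of the Whitham modulation equations for equations of
Whitham-type. arXiv:2112.00049.

\bibitem{JP}
M.~A. Johnson and W.~R. Perkins.
Modulational instability of viscous fluid conduit periodic waves.
\emph{SIAM J. Math. Anal.}, 52, 2020. arXiv:1904.06348.

\bibitem{JZ}
M.~A. Johnson and K.~Zumbrun.
Rigorous justification of the Whitham modulation equations for the generalized
Korteweg--de Vries equation.
\emph{Stud. Appl. Math.}, 125, 2010. arXiv:0910.1617.

\bibitem{JZB}
M.~A. Johnson, K.~Zumbrun, and J.~C. Bronski.
On the modulation equations and stability of periodic gKdV waves via Bloch
decompositions.
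\emph{Phys. D}, 239, 2010. arXiv:1003.3282.

\bibitem{KR}
B.~Kabil and L.~M. Rodrigues.
Spectral validation of the Whitham equations for periodic waves of lattice
dynamical systems.
\emph{J. Differential Equations}, 260, 2016. arXiv:1504.04982.

\bibitem{Kato}
T.~Kato.
\emph{Perturbation Theory for Linear Operators}.
Springer, second edition, 1976.

\bibitem{Mielke}
A.~Mielke.
Instability and stability of rolls in the Swift--Hohenberg equation.
\emph{Comm. Math. Phys.}, 189:829--853, 1997.

\bibitem{NR}
P.~Noble and L.~M. Rodrigues.
Modulated wave trains in generalized Kuramoto--Sivashinsky equations.
arXiv:1012.1733.

\bibitem{OZ}
M.~Oh and K.~Zumbrun.
Stability of periodic solutions of conservation laws with viscosity: analysis of
the Evans function.
\emph{Arch. Ration. Mech. Anal.}, 166:99--166, 2003.

\bibitem{Serre}
D.~Serre.
Spectral stability of periodic solutions of viscous conservation laws: large
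wavelength analysis.
\emph{Comm. Partial Differential Equations}, 30:259--282, 2005.

\bibitem{Whitham}
G.~B. Whitham.
\emph{Linear and Nonlinear Waves}.
Wiley, 1974.

\end{thebibliography}

\end{document}
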